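\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\spc}{\mathrm{spin}^c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of Fr\o yshov's theorem\\
on the chambers of monopole Floer cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fr\o yshov's description of how the irreducible
monopole Floer cohomology of a $\spc$ rational homology $3$--sphere depends
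on the chamber. The proof uses neither the $u$--map nor gluing along
reducibles. As applications we recover the fundamental exact sequence, the
basic properties of the $h$--invariant, and two invariants of $4$--manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Fr} Fr\o yshov attached to every $\spc$ rational homology
$3$--sphere $Y$ a sequence of irreducible Floer groups $\HF^*(Y,m)$, one for
each chamber $m$ of metrics and perturbations, linked by continuation maps.
His main theorem says that over a field the sequence is governed by one number
$h$. Below $h$ each continuation map loses one dimension, and from $h$ onwards
each map gains one. In this paper we prove the theorem with no more gluing
theory than is needed to define the groups and the maps.

The difficulty is that the cylinder leading from chamber $m+1$ back to chamber
$m$ carries a reducible monopole which cannot be made regular.
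Marcolli--Wang \cite{MW} treat it with obstruction bundles. In the theory of
Kronheimer--Mrowka \cite{KM} the irreducible complex is a quotient of a larger
one (see \cite[Section~2.2]{LRS}), whose construction and invariance rest on
boundary-obstructed gluing. Fr\o yshov corrects the index by adding a
spherical end to the cylinder. He then builds an approximate inverse of the
continuation map by gluing along reducibles and cutting down by sections of
line bundles. For instantons, Daemi--Miller Eismeier \cite{DM} prove a
wall-crossing formula by a suspension construction, which again involves
obstructed gluing.

We do not analyse the obstructed reducible at all. A dimension count shows
that it affects each of the three identities in the usual invariance proof in
just one degree. As a result the continuation map can fail to be onto only in
degree $2m$, and can fail to be one-to-one only in degree $2m+1$. These degrees
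have opposite parity, so the two defects add up in the Euler characteristic.
That number changes by $\pm1$ across a wall, as was shown by Chen \cite{Chen}
and Lim \cite{Lim}; we include the short proof. The total defect is therefore
one. A coarser dimension count, which leaves both degrees undecided, appears
in \cite[Section~7]{Fr}. There the formula for the Euler characteristic is a
consequence of the theorem, whereas here it is a step in the proof.

It then remains to see that a gain is never followed by a loss. In place of the
$u$--map we use the cylinder blown up at a point, with $c_1$ equal to three
times the exceptional class. This is suggested by the blow-up formula
\cite{FS}, according to which that cobordism should act as $u$. We apply to it
a count of ends which Fr\o yshov applies to the cylinder at the close of
\cite[Section~10]{Fr}, and which goes back to Donaldson (see \cite{D}).

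We also give a direct proof that every chamber is non-empty. In \cite{Fr} this
is derived from work of Hitchin \cite{Hitchin} and B\"ar \cite{Baer}.
Unboundedness of the spectral flow, which is the main point, also follows from
Taubes' estimates \cite{Taubes}. We obtain it from one identity, an instance of
the corrector method familiar from homogenization theory.

The analytical input is the standard transversality, compactness and gluing
theory of the monograph \cite{book}, stated in Section~\ref{sec:moduli}. From
\cite{Fr} we take the definitions, but we quote none of its results in our
proofs.

\section{Main results}

\subsection{Irreducible Floer groups}

Throughout, $Y,Y_1,Y_2,\dots$ are $\spc$ rational homology $3$--spheres and all
manifolds are smooth. For a compact $\spc$ $4$--manifold $W$ bounded by such
$3$--manifolds put
\[e(W)=\tfrac18\left(c_1(\mathcal L_W)^2-\sigma(W)\right),\]
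where $\mathcal L_W$ is the determinant line. The chambers of $Y$ are labelled
by the coset $\mm(Y)=-e(W)+\Z\subset\Q$, where $\partial W=Y$. For
$m\in\mm(Y)$ and an Abelian group $G$, the group $\HF^*(Y,m;G)$ is the
cohomology of a complex generated by the finitely many irreducible monopoles on
$Y$. It is graded by $2m+\Z$. For $m_1\le m_2$ there is a continuation map
\[J_{m_1}^{m_2}:\HF^*(Y,m_1;G)\to\HF^*(Y,m_2;G).\]
The definitions are recalled in Sections~\ref{sec:chambers} and
\ref{sec:moduli}. Our main purpose is to prove \cite[Theorem~1]{Fr}:

\begin{thm}[Fr\o yshov]\label{thm:main}
For each $p$, zero or prime, there exists $h_p(Y)\in\mm(Y)$ with the following
property. Take coefficients in any field of characteristic $p$, and let
$m_1\le m_2$ belong to $\mm(Y)$.
\begin{description}
\item[(i)] If $m_2\le h_p(Y)$ then $J_{m_1}^{m_2}$ is onto. Its kernel is
one-dimensional in each of the degrees $2m_1+1,2m_1+3,\dots,2m_2-1$ and
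vanishes in the remaining degrees.
\item[(ii)] If $m_1\ge h_p(Y)$ then $J_{m_1}^{m_2}$ is one-to-one. Its cokernel
is one-dimensional in each of the degrees $2m_1,2m_1+2,\dots,2m_2-2$ and
vanishes in the remaining degrees.
\end{description}
\end{thm}

The number $h_p(Y)$ is unique, being the chamber in which the Floer cohomology
has least total dimension.

\subsection{Equivariant Floer groups}

Counting flow-lines to and from the reducible critical point gives maps
$\delta_0$ and $\delta_0'$, defined in Section~\ref{sec:moduli}.

\begin{thm}\label{thm:exact}
For any $G$ the map $J_m^{m+1}$ is an isomorphism outside degrees $2m$ and
$2m+1$, and the following sequence is exact:
\begin{multline*}
0\to\HF^{2m}(Y,m;G)\to\HF^{2m}(Y,m+1;G)\xrightarrow{\delta_0}G\\
\xrightarrow{\delta_0'}\HF^{2m+1}(Y,m;G)\to\HF^{2m+1}(Y,m+1;G)\to0.
\end{multline*}
\end{thm}

The equivariant groups $\underline{\HF}^q$ and $\overline{\HF}^q$ are the
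inverse and direct limits of $\HF^q(Y,m;G)$ over $m$. For $q=2m,2m+1$ they
equal $\HF^q(Y,m;G)$ and $\HF^q(Y,m+1;G)$, respectively. Splicing the
sequences above therefore gives the fundamental sequence of \cite{Fr}, as a
sequence of groups. Over a field, the displayed map $\delta_0$ is non-zero
exactly when $m\ge h_p(Y)$, which is \cite[Theorem~2]{Fr}.

\subsection{The $h$--invariant and $4$--manifolds}

The last two results are Theorems 3, 4 and 8 of \cite{Fr}.

\begin{thm}\label{thm:h}
{\rm(i)} If $W$ is a compact negative definite $\spc$ $4$--manifold with
boundary components $Y_1,\dots,Y_r$, then
\[\sum_jh_p(Y_j)+\tfrac18\left(c_1(\mathcal L_W)^2+b_2(W)\right)\le0.\]
{\rm(ii)} $h_p(Y_1\#Y_2)=h_p(Y_1)+h_p(Y_2)$.
\end{thm}

Let $\widehat{\HF}^*(Y)$ be the image of
$\underline{\HF}^*\to\overline{\HF}^*$ for $G=\Z$. Write $\hat\psi(W)$ for the
map of these groups induced by a cobordism $W$, and $L$ for the Lefschetz
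number.

\begin{thm}\label{thm:four}
Let $X$ be a closed, connected, homology oriented $\spc$ $4$--manifold with
$b_1(X)=1$, $b^+(X)=0$ and $e(X)=0$. Suppose the embedded rational homology
spheres $Y_0,Y_1$ represent the same generator of $H_3(X;\Z)$, and let $W_j$ be
$X$ cut open along $Y_j$. Then $L(\hat\psi(W_0))=L(\hat\psi(W_1))$. If
$b_2(X)=0$, or if both $Y_j$ are integral homology spheres, then also
$h_p(Y_0)=h_p(Y_1)$.
\end{thm}

We do not treat the $\Z[u]$--module structures or Theorems 5--7 of \cite{Fr}.

\subsection{Outline}

Section~\ref{sec:chambers} shows that all chambers occur and that adjacent ones
meet along a smooth wall. Section~\ref{sec:moduli} fixes the analytical
set-up. Section~\ref{sec:adjacent} compares adjacent chambers, and
Section~\ref{sec:one} counts ends over cobordisms of index one.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The other theorems
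are deduced in Section~\ref{sec:further}, on which the main proof does not
depend.

\section{Chambers and walls}\label{sec:chambers}

Fix a metric $g$ on $Y$ and a spin connection $B$ which induces a flat
connection in the determinant line. Let $\partial$ be its Dirac operator. For a
real $1$--form $\nu$ let $c(\nu)$ be $-i$ times Clifford multiplication by
$\nu$. Then $c(\nu)$ is Hermitian, $c(\nu)^2=|\nu|^2$, and the Dirac operator of
$B-i\nu$ is $\partial_\nu=\partial+c(\nu)$. Operators act from $L^2_1$ to $L^2$.

When $\partial_\nu$ is invertible, the chamber of $(g,\nu)$ is
\[I(g,\nu)=\ind_\C(D_A)-e(W)\in\mm(Y).\]
Here $\partial W=Y$, a tubular end has been attached to $W$, and the spin
connection $A$ equals $B-i\nu$ on that end. Along a path of forms, $I$ changes
by the spectral flow of $\partial_\nu$.

Call a smooth Hermitian endomorphism $V$ of the spin bundle a
\emph{potential}. The next lemma says that a rapidly oscillating $1$--form can
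cancel a scalar potential.

\begin{lemma}\label{lem:osc}
Let $P=\partial+V$ be invertible, let $\eps=\pm1$, and let $f$ be a smooth real
function with compact support in a coordinate ball. Then for some $1$--form
$\nu$ there is a path from $P$ to $P+\eps f^2+c(\nu)$ consisting of invertible
operators of the form $\partial+\text{potential}$.
\end{lemma}

\begin{proof}
Let $x$ be one of the coordinates. Choose an orthonormal coframe $e^1,e^2,e^3$
on the ball with $dx=we^3$, $w>0$, and put $c_j=c(e^j)$. After changing the
sign of $e^2$ if necessary we have $c_1c_2c_3=\eps i$, so that
$ic_3c_1=-\eps c_2$ and $ic_3c_2=\eps c_1$. For a natural number $n$ set
\[\xi=w^{-1/2}f\left(\cos(nx)e^1+\sin(nx)e^2\right),\qquad S=c(\xi).\]
Then $wS^2=f^2$. Since $[P,a]=ic(da)$ for any function $a$,
\[P\circ S=inw^{1/2}f\,c_3\left(-\sin(nx)c_1+\cos(nx)c_2\right)+O(1)
=\eps nwS+O(1),\]
where $O(\cdot)$ refers to the operator norm from $L^2_1$ to $L^2$ as
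$n\to\infty$. For $0\le s\le1$ put
\[P_s=P+\eps s^2f^2-\eps s\sqrt n\,wS.\]
Multiplying out gives
\[P_s\circ(1+sn^{-1/2}S)=P+O(n^{-1/2}),\]
uniformly in $s$. For large $n$ the right-hand side is invertible. Moreover,
$1+sn^{-1/2}S$ is then a smooth bundle automorphism, hence an automorphism of
$L^2_1$. So every $P_s$ is invertible. Take $\nu=-\eps\sqrt n\,w\xi$.
\end{proof}

\begin{prop}\label{prop:wall}
For every $m\in\mm(Y)$ there is a smooth path $\nu_t$, $|t|\le1$, from chamber
$m$ to chamber $m+1$ such that $D_t=\partial_{\nu_t}$ is invertible for
$t\neq0$, while
\[\ker D_0=\C\phi,\qquad\la\dot D_0\phi,\phi\ra\neq0.\]
In particular, every chamber is non-empty.
\end{prop}

\begin{proof}
Let $a\in\R$ lie outside the spectrum of $\partial$. Write $a=\eps\sum f_j^2$
with each $f_j$ supported in a coordinate ball. Applying Lemma~\ref{lem:osc}
once for each $f_j$, we join $\partial-a$ to some $\partial_\nu$ by a path
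without spectral flow. Hence, up to an overall sign and an additive constant,
$I(g,\nu)$ is the spectral flow from a fixed $\partial-a_0$ to $\partial-a$.
The spectrum of $\partial$ is unbounded in both directions, and therefore so is
$I$.

Now suppose $E=\ker\partial_\nu$ has dimension $r\ge1$. Near $\nu$,
Lyapunov--Schmidt reduction gives a smooth map $\Lambda$ into the Hermitian
forms on $E$ such that $\ker\partial_{\nu'}\cong\ker\Lambda(\nu')$. Its
derivative at $\nu$ sends $\eta$ to the form $\la c(\eta)\psi,\psi\ra_{L^2}$.
By concentrating $\eta$ near a point we see that the image of the derivative
contains the forms
\[Q_\zeta(\psi)=\la c(\zeta)\psi(y),\psi(y)\ra,\qquad
y\in Y,\quad\zeta\in T_y^*Y.\]
Choose $y$ where $E$ does not vanish. Then some $Q_\zeta$ at $y$ is non-zero,
so the derivative has rank at least $1$.

If $r\ge2$ the rank is at least $2$. Indeed, if evaluation at $y$ is injective
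on $E$ then it is bijective, and the forms $Q_\zeta$ at $y$ span three
dimensions. Otherwise they all vanish on some $\psi\neq0$, while a suitable
$Q_\zeta$ at another point does not.

Thus the set where the kernel has dimension $1$ is a hypersurface, and the set
where it is larger lies in countably many submanifolds of codimension $2$. A
generic path misses the latter set and meets the hypersurface transversely, so
$I$ changes along it in finitely many steps of $\pm1$. Take such a path from
$I\le m$ to $I\ge m+1$, and restrict it to a neighbourhood of a step from $m$
to $m+1$.
\end{proof}

\section{Moduli spaces and Floer groups}\label{sec:moduli}

Let the Chern--Simons--Dirac functional on $Y$ be perturbed by $d\nu$, where
$I(g,\nu)=m$. For generic $\nu$ its critical points are non-degenerate and
finite in number \cite[Proposition~8.1.1]{book}. Exactly one of them, $\theta$,
is reducible. Put $n_\theta=1$, and $n_\alpha=0$ for irreducible $\alpha$. The
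index $\ind(\alpha)\in2m+\Z$ is determined by
\[\ind(\theta)=2m,\qquad
\dim M(\alpha,\beta)=\ind(\beta)-\ind(\alpha)-n_\beta,\]
where $M(\alpha,\beta)$ is the moduli space of flow-lines on $\R\times Y$ and
$\dim$ is the expected dimension. We write $\check M=M/\R$.

Until Section~\ref{sec:further}, $W$ denotes a compact, connected $\spc$
$4$--manifold with $b_1(W)=b^+(W)=0$ and its canonical homology orientation.
Its boundary consists of rational homology spheres, each placed in a chamber.
Moduli spaces over $W$ are formed after attaching tubular ends. The \emph{index}
$k$ of $W$ is the complex index of the Dirac operator with reducible limits.
For a cobordism from $(Y_1,m_1)$ to $(Y_2,m_2)$ one has
\begin{gather*}
k=m_2-m_1+e(W),\\
\dim M(W;\alpha,\beta)=\ind(\beta)-\ind(\alpha)+2e(W)-n_\beta.
\end{gather*}

As in \cite{book}, the equations are perturbed by a $2$--form $\mu$ on $W$, and
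by small parameters $\p$ on cylinders and ends. Each argument below involves
only finitely many cobordisms, and $\p$ is taken small for all of them. We use
the following facts. The first two are in Part~1 of \cite{book} and the third
is in Part~2.

\begin{description}
\item[Transversality.] For generic data all irreducible monopoles are regular.
The same holds in the parametrized moduli spaces of a generic path of data.
Non-constant flow-lines are irreducible.
\item[Compactness.] Every sequence in a moduli space has a subsequence
converging to a \emph{chain}, that is, a string of monopoles over cobordisms
and non-constant flow-lines with matching limits. We call the intermediate
limits \emph{breaks}. The data may vary in a compact family, and a neck may be
stretched.
\item[Gluing.] Consider a chain of two regular, isolated pieces (flow-lines
being taken modulo translation) whose break is \emph{irreducible}. It is the
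limit of exactly one end of the corresponding $1$--dimensional moduli space or,
for a stretched neck, of exactly one monopole for each large neck length. The
moduli spaces can be oriented compatibly with these gluings, whether or not the
outer limits are reducible. Over a cobordism, breaks on the incoming and on the
outgoing end then count with opposite signs.
\end{description}

Define the \emph{length} of a monopole from $\alpha$ to $\beta$ to be
$\ell=\dim M+n_\beta$, where $M$ is the moduli space containing it. By the
dimension formulae, length is additive along chains. By transversality,
\begin{equation}\label{eq:length}
\begin{array}{ll}
\ell\ge1+n_\beta&\text{for a non-constant flow-line,}\\
\ell\ge n_\beta&\text{for an irreducible monopole over a cobordism,}\\
\ell=2k&\text{for a reducible monopole over a cobordism.}
\end{array}
\end{equation}
In a $1$--parameter family the second bound drops by $1$. In particular, the
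index increases strictly along flow-lines.

Let $C^q=C^q(Y,m)$ be the free Abelian group on the irreducible critical points
of index $q$. Define $d:C^q\to C^{q+1}$ and, following \cite{D,Fr}, a
homomorphism $\delta:C^{2m-2}\to\Z$ and a cochain $\delta'\in C^{2m+1}$ by
\[d\alpha=\sum_\beta\#\check M(\alpha,\beta)\,\beta,\qquad
\delta\alpha=\#\check M(\alpha,\theta),\qquad
\delta'=\sum_\beta\#\check M(\theta,\beta)\,\beta.\]
By \eqref{eq:length}, no $2$--dimensional space $M(\alpha,\beta)$ admits a
reducible break. Hence $d^2=0$, $\delta d=0$ and $d\delta'=0$. The cohomology of
$C^*\otimes G$ is $\HF^*(Y,m;G)$, and $\delta,\delta'$ induce
\[\delta_0:\HF^{2m-2}(Y,m;G)\to G,\qquad\delta_0':G\to\HF^{2m+1}(Y,m;G).\]

\begin{lemma}\label{lem:functor}
If $W$ is a cobordism of index $k\ge0$, then the sum over $0$--dimensional
moduli spaces
\[W^\#\alpha=\sum_\beta\#M(W;\alpha,\beta)\,\beta\]
defines a cochain map. Up to homotopy it is independent of the data on $W$, and
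the map of a composite of two such cobordisms is the composite of their maps.
\end{lemma}

\begin{proof}
Consider a chain with irreducible end-points and a reducible break. The piece
arriving at the first reducible break is irreducible. It is either a flow-line,
of length at least $2$, or a monopole over a cobordism, of length at least $1$
and followed by another piece. No piece has negative length. So the total
length is at least $2$ over a single cobordism, and at least $1$ over two
cobordisms. In a family over a single cobordism the bound drops from $2$ to $1$.

The definition of $W^\#$ and the identity $dW^\#=W^\#d$ involve lengths $0$ and
$1$. The homotopy involves families of lengths $-1$ and $0$, and composition
involves length $0$. Thus no reducible break occurs, and Floer's arguments
\cite{Floer} apply unchanged.
\end{proof}

For $m_1\le m_2$ the cylinder $[0,1]\times Y$ from chamber $m_1$ to chamber
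$m_2$ has index $m_2-m_1$, and $J_{m_1}^{m_2}$ is by definition the map it
induces. Translation invariant data give the identity. So by the lemma
$\HF^*(Y,m;G)$ depends only on $Y$, $m$ and $G$, and
$J_{m_2}^{m_3}J_{m_1}^{m_2}=J_{m_1}^{m_3}$.

\section{Adjacent chambers}\label{sec:adjacent}

\begin{prop}\label{prop:degrees}
With any coefficients, $J_m^{m+1}$ is injective in every degree $q\neq2m+1$ and
surjective in every degree $q\neq2m$.
\end{prop}

\begin{proof}
Let $Z_+$ be the cylinder from chamber $m$ to chamber $m+1$, and $J=Z_+^\#$.
Let $Z_-$ be the cylinder in the opposite direction, which has index $-1$. We
consider chains from an irreducible $\alpha$ to an irreducible $\beta$ over
$Z_-$ alone, over $Z_+$ followed by $Z_-$, and over $Z_-$ followed by $Z_+$.
The lengths of interest are at most $1$ in the first case and $0$ in the other
two.

If the piece over $Z_-$ is irreducible, then the estimates in the proof of
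Lemma~\ref{lem:functor} hold and there is no reducible break.

Suppose the piece over $Z_-$ is reducible. It runs from index $2m+2$ to index
$2m$. By \eqref{eq:length}, the part of the chain before it has length at least
$2$ if it consists of flow-lines, and at least $1$ in any case. The part after
it has length at least $1$ if it consists of flow-lines, and at least $0$ in
any case. Therefore
\[\begin{array}{lll}
\ind(\alpha)\le2m,&\ind(\beta)\ge2m+1&\text{over $Z_-$,}\\
\ind(\alpha)\le2m+1,&\ind(\beta)\ge2m+1&\text{over $Z_+$ followed by $Z_-$,}\\
\ind(\alpha)\le2m,&\ind(\beta)\ge2m&\text{over $Z_-$ followed by $Z_+$.}
\end{array}\]

By the first line, the $0$--dimensional moduli spaces over $Z_-$ are compact.
They define a degree preserving map $K:C^*(Y,m+1)\to C^*(Y,m)$. The same line
shows that a $1$--dimensional moduli space can have a reducible break only if
$\ind(\alpha)=2m$. Hence
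\begin{equation}\label{eq:K}
dK=Kd\qquad\text{on $C^q(Y,m+1)$ for $q\neq2m$.}
\end{equation}

Now glue $Z_+$ and $Z_-$ along a long neck, in either order. The result is a
cylinder of index $0$, so by Lemma~\ref{lem:functor} its cochain map is
homotopic to the identity. By the last two lines above, that map equals $KJ$
except in degree $2m+1$, respectively $JK$ except in degree $2m$. Thus
\begin{align}
KJ&=1+dH+Hd&&\text{on $C^q(Y,m)$ for $q\neq2m+1$,}\label{eq:KJ}\\
JK&=1+dH'+H'd&&\text{on $C^q(Y,m+1)$ for $q\neq2m$,}\label{eq:JK}
\end{align}
for suitable maps $H,H'$.

Let $x$ be a cocycle of degree $q\neq2m+1$ with $Jx=dy$. Then $y$ has degree
different from $2m$, so \eqref{eq:K} and \eqref{eq:KJ} give
$x+dHx=Kdy=dKy$. Hence $x$ is a coboundary. Next let $y$ be a cocycle of degree
$q\neq2m$ in chamber $m+1$. Then $Ky$ is a cocycle by \eqref{eq:K}, and
$JKy=y+dH'y$ by \eqref{eq:JK}.
\end{proof}

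Let $\chi(m)=\sum_q(-1)^{q-2m}\operatorname{rank}C^q(Y,m)$. This is the Euler
characteristic of $\HF^*(Y,m;\F)$ for every field $\F$, so it depends only on
$Y$ and $m$. We need the wall-crossing formula of \cite{Chen,Lim} only up to
sign, and in that form it is a simple bifurcation argument in the style of
\cite{CR}.

\begin{prop}\label{prop:euler}
$\chi(m+1)-\chi(m)=\pm1$.
\end{prop}

\begin{proof}
Take the path of Proposition~\ref{prop:wall}, with $\|\phi\|_{L^2}=1$. Its
properties survive small perturbations, up to reparametrization. So we may
assume that the critical points at $t=\pm1$ are non-degenerate and, by
Sard--Smale, that
\[\mathcal N=\{(t,\alpha):\alpha\text{ is an irreducible critical point for }
\nu_t\}\]
is a transversely cut out $1$--manifold.

Orient $\mathcal N$ in the usual way by the determinant line of the gauge-fixed
Hessian. This line is orientable because the configuration space is affine and
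the gauge group is connected. The signs of two non-degenerate critical points
differ by the parity of the spectral flow of the Hessian between them, which is
the difference of their indices. Hence
$\#\partial\mathcal N=\pm(\chi(m+1)-\chi(m))$, and it suffices to show that
$\mathcal N$ has exactly one non-compact end.

Write the connection as $B-i(\nu_t+b)$ with $d^*b=0$. The remaining gauge group
is $\mathrm U(1)$, and the critical point equations are
\[*db=\kappa(\Psi),\qquad D_t\Psi+c(b)\Psi=0.\]
Here $\kappa(\Psi)$ is a real $1$--form, quadratic in $\Psi$, which is coclosed
whenever the second equation holds. Since $b_1(Y)=0$, the operator $*d$ is
invertible on coclosed forms. Let $R$ be its inverse, extended by zero on exact
forms. The equations are equivalent to $b=R\kappa(\Psi)$ together with
\[D_t\Psi+N(\Psi)=0,\qquad N(\Psi)=c(R\kappa(\Psi))\Psi.\]
The map $N:L^2_1\to L^2$ is bounded, cubic and $\mathrm U(1)$--equivariant, and
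$\la N(\Psi),\Psi\ra$ is real.

The space of all solutions $(t,\Psi)$ is compact, so an end of $\mathcal N$ can
arise only from solutions with $0\neq\Psi_n\to0$. For such a sequence
$D_{t_n}(\Psi_n/\|\Psi_n\|_{L^2_1})\to0$ in $L^2$. Hence $t_n\to0$, and the
normalized spinors approach the line $\C\phi$ in $L^2_1$. Fixing the phase, we
can therefore write the small solutions uniquely as $\Psi=\sqrt s\,(\phi+\xi)$,
with $s>0$, $\xi\perp\phi$ and $(t,s,\xi)$ small. The equation becomes
\[F(t,s,\xi):=D_t(\phi+\xi)+sN(\phi+\xi)=0.\]
Because $\la F,\phi+\xi\ra$ is real, $F$ vanishes as soon as it lies in
$i\R\phi$. So we may regard $F$ as a map into $L^2/i\R\phi$. Its derivative in
$(t,\xi)$ at the origin is
\[(\tau,\eta)\mapsto\tau\dot D_0\phi+D_0\eta,\]
which is an isomorphism because $\la\dot D_0\phi,\phi\ra$ is real and non-zero.
By the implicit function theorem the small solutions form a single arc
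parametrized by $s\in(0,s_0)$. This is the one end.
\end{proof}

\begin{cor}\label{cor:dichotomy}
Over a field, exactly one of the following holds for each $m$.
\begin{description}
\item[(a)] $J_m^{m+1}$ is injective, with one-dimensional cokernel in degree
$2m$.
\item[(b)] $J_m^{m+1}$ is surjective, with one-dimensional kernel in degree
$2m+1$.
\end{description}
\end{cor}

\begin{proof}
By Proposition~\ref{prop:degrees} the cokernel lies in degree $2m$ and the
kernel in degree $2m+1$. Therefore
\[\chi(m+1)-\chi(m)=\dim\operatorname{coker}J_m^{m+1}+\dim\ker J_m^{m+1}.\]
By Proposition~\ref{prop:euler} this sum equals $1$.
\end{proof}

\section{Cobordisms of index one}\label{sec:one}

The following lemma is standard, cf.\ \cite[Section~5]{Fr}. It holds for any
number of boundary components.

\begin{lemma}\label{lem:red}
If $W$ has index $1$, then the data can be chosen so that the moduli space with
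reducible limits is a $1$--manifold with exactly one boundary point.
\end{lemma}

\begin{proof}
First let $\p=0$. A reducible monopole solves an inhomogeneous linear equation
for the operator $d^+$. Since $b_1(W)=b^+(W)=0$, there is exactly one solution
$A$ up to gauge, and it is transversely cut out among reducibles.

Replacing $\mu$ by $\mu+da$, where $a$ is supported in the interior of $W$,
replaces $A$ by $A-ia$. Suppose $D_A$ has a non-zero cokernel element $\Phi'$.
As the index is positive, it also has a non-zero kernel element $\Phi$. By
unique continuation there is an interior point where neither vanishes, so
$\int\la a\cdot\Phi,\Phi'\ra\neq0$ for some $a$. A small multiple of this $a$
lowers the dimension of the cokernel. We may thus assume that $D_A$ is onto.

For small $\p$ the implicit function theorem gives a unique reducible near $A$,
and it is still regular. There is no other reducible. Indeed, a sequence of
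reducibles with $\p\to0$ cannot break, since non-constant flow-lines are
irreducible, and so it converges to $A$.

Near the regular reducible the moduli space is $\C/\mathrm U(1)=[0,\infty)$.
All its other points are irreducible, hence regular for generic data.
\end{proof}

Now let $W$ be a cobordism of index $1$ from $(Y_1,m_1)$ to $(Y_2,m_2)$.
Suppose
\[\ind(\alpha)\ge2m_1,\qquad\ind(\beta)\le2m_2.\]
Since the index increases along flow-lines, a sequence in $M(W;\alpha,\beta)$
can break on the incoming end only at an index above $2m_1$, and on the
outgoing end only at an index below $2m_2$. So all breaks are irreducible. In
particular, counting $0$--dimensional moduli spaces defines
\begin{gather*}
\delta_W:C^{2m_1+1}(Y_1,m_1)\to\Z,\qquad
\delta_W\alpha=\#M(W;\alpha,\theta),\\
\delta'_W=\sum_\beta\#M(W;\theta,\beta)\,\beta\in C^{2m_2-2}(Y_2,m_2).
\end{gather*}

\begin{prop}\label{prop:relations}
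With the data of Lemma~\ref{lem:red},
\[\delta W^\#=\delta_Wd\ \text{ on }C^{2m_1}(Y_1,m_1),\qquad
d\delta'_W=W^\#\delta',\qquad
\delta(\delta'_W)-\delta_W(\delta')=\pm1.\]
\end{prop}

\begin{proof}
Count the ends of the $1$--manifolds $M(W;\alpha,\theta)$, $M(W;\theta,\beta)$
and $M(W;\theta,\theta)$, where $\alpha$ and $\beta$ are irreducible of index
$2m_1$ and $2m_2-1$. As just noted, all breaks are irreducible. The first two
spaces have no boundary, and the third has one boundary point.
\end{proof}

\begin{cor}\label{cor:delta}
Take coefficients in a field.
\begin{description}
\item[(i)] $J_m^{m+1}\delta_0'=0$ and $\delta_0J_m^{m+1}=0$.
\item[(ii)] Suppose there is a cobordism of index $1$ from $(Y_1,m_1)$ to
$(Y_2,m_2)$. If $\delta_0'=0$ for $(Y_1,m_1)$, then $\delta_0\neq0$ for
$(Y_2,m_2)$.
\end{description}
\end{cor}

\begin{proof}
Part (i) follows from the first two relations applied to the cylinder. For
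(ii), write $\delta'=dx$ and put $y=\delta'_W-W^\#x$. Then
\[dy=W^\#\delta'-W^\#dx=0,\qquad
\delta y=\delta(\delta'_W)-\delta_W(dx)=\pm1.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix a field $\F$ of characteristic $p$. Call $m$ \emph{rising} in case (a) of
Corollary~\ref{cor:dichotomy} and \emph{falling} in case (b).

We claim that if $m$ is rising then so is $m+1$. Let
\[W=([0,1]\times Y)\,\#\,\overline{\mathbb{CP}}^2,\]
with the $\spc$ structure whose first Chern class on
$\overline{\mathbb{CP}}^2$ is three times a generator. Then
$e(W)=\frac18(-9+1)=-1$, so $W$ has index $1$ as a cobordism from $(Y,m)$ to
$(Y,m+2)$. Since $J_m^{m+1}$ is injective, Corollary~\ref{cor:delta}(i) gives
$\delta_0'=0$ in chamber $m$. Part (ii), applied to $W$, gives
$\delta_0\neq0$ in chamber $m+2$. By part (i) again, $J_{m+1}^{m+2}$ is not
surjective. Hence $m+1$ is rising.

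In passing from $m$ to $m+1$, the total dimension of $\HF^*(Y,m;\F)$ goes up by
one if $m$ is rising and down by one if $m$ is falling. It is always finite and
non-negative. Letting $m\to\pm\infty$, we see that both kinds of chamber occur.
So there is a least rising chamber $h$, and $m$ is rising precisely when
$m\ge h$. Extension of scalars preserves and reflects injectivity, so $h$
depends only on the prime field of $\F$. Set $h_p(Y)=h$.

Finally, $J_{m_1}^{m_2}$ is the composite of the maps $J_m^{m+1}$ for
$m_1\le m<m_2$. In any given degree at most one of these fails to be an
isomorphism. If $m_2\le h$ then all these $m$ are falling, which gives (i). If
$m_1\ge h$ then they are all rising, which gives (ii).\qed

\section{Further consequences}\label{sec:further}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $W$ be the cylinder from chamber $m$ to chamber $m+1$ and $J=W^\#$. Form the
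mapping cone
\[\mathcal C^q=C^{q+1}(Y,m)\oplus C^q(Y,m+1),\qquad d(x,y)=(-dx,\,dy-Jx).\]
By Proposition~\ref{prop:relations}, $z=(\delta',\delta'_W)\in\mathcal C^{2m}$
is a cocycle, the form $\lambda(x,y)=\delta y-\delta_Wx$ on $\mathcal C^{2m}$
vanishes on coboundaries, and $\lambda(z)=\pm1$. Extending $\lambda$ by zero to
the other degrees, we get a splitting of complexes
$\mathcal C=\Z z\oplus\ker\lambda$.

By Corollary~\ref{cor:dichotomy} the cohomology of $\mathcal C$ is
one-dimensional over every field. So $\ker\lambda$ is a finitely generated free
complex which is acyclic over every field, and hence is contractible. Thus
$H^*(\mathcal C\otimes G)$ is a copy of $G$ in degree $2m$. In the long exact
sequence of the cone, the maps into and out of this copy are $\pm\delta_0$ and
$\pm\delta_0'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h}]
Write $h=h_p$ and take coefficients in a field of characteristic $p$. Recall
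that $h(Y)$ minimizes the dimension of $\HF^*(Y,m)$. The round metric on $S^3$
lies in chamber $0$ and has no irreducible critical points, so $h(S^3)=0$. The
complexes of $(Y,m)$ and $(-Y,-m)$ are dual, so $h(-Y)=-h(Y)$.

(i) We may assume that $W$ is connected and, after removing a ball, that
$r\ge1$. Surgery on loops makes $b_1(W)=0$ without changing $b_2(W)$ or $e(W)$.
Suppose the integer $\sum h(Y_j)+e(W)$ is positive. Then we can choose chambers
$m_j\le h(Y_j)$ for which $W$ has index $\sum m_j+e(W)=1$.

The map $J_{m_j-1}^{m_j}$ is onto, so $\delta_0=0$ for $(Y_j,m_j)$ by
Corollary~\ref{cor:delta}(i). Hence $\delta+\rho_jd=0$ for some linear form
$\rho_j$ on $C^{2m_j-1}(Y_j,m_j)$. Following \cite[Section~12]{Fr}, give the
reducible on $Y_j$ the weight $1$, and give each irreducible $\alpha$ of index
$2m_j-1$ the weight $\rho_j(\alpha)$. All these critical points have the same
value of $\ind(\alpha)-n_\alpha$. So every $M(W;\alpha_1,\dots,\alpha_r)$ with
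such limits has dimension $1$, and the ordering signs in the gluing rule do not
depend on the $\alpha_j$.

Add up these $1$--manifolds, each multiplied by the product of the weights of
its limits. A break over $Y_j$ has index below $2m_j$ and is therefore
irreducible. The ends which break at a given $\gamma$ over $Y_j$ carry the
common factor $\delta\gamma+\rho_j(d\gamma)=0$. But by Lemma~\ref{lem:red}
there is exactly one boundary point, and its weight is $1$. This is a
contradiction.

(ii) The standard cobordism from $Y_1\cup Y_2$ to $Y_1\#Y_2$ has $b_2=0$. Apply
(i) to it with both orientations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Lemma~\ref{lem:functor}, the maps of a cobordism with $b_1=b^+=0$ commute
with the continuation maps. They therefore pass to the limits and define
$\hat\psi$, which is functorial and preserves the mod $2$ grading. The homology
orientation of $X$ differs from the canonical one on $W_0$ and on $W_1$ by the
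same sign, so we may use the canonical ones.

As in \cite{Fr}, pass to the infinite cyclic cover of $X$, and let $\tau$
generate the deck group. This cover is a chain of copies of $W_0$, and also a
chain of copies of $W_1$. Choose lifts of $Y_0$ and $Y_1$, and a number $n$,
such that $Y_0$, $Y_1$, $\tau^nY_0$ are disjoint and occur in this order. Let
$U$ and $V$ be the two regions between them. By Mayer--Vietoris, $U$, $V$ and
the $W_j$ have $b_1=b^+=0$, and they have $b_2=0$ if $b_2(X)=0$.

Put $A_j=\hat\psi(W_j)$, $P=\hat\psi(U)$ and $Q=\hat\psi(V)$. Then
\[QP=A_0^n,\qquad PQ=A_1^n,\qquad A_1P=PA_0,\]
where the last identity comes from the two decompositions of the region between
$Y_0$ and $\tau Y_1$. Over $\Q$ these relations show that $P$ maps
$E_0=\bigcap_i\operatorname{im}A_0^i$ isomorphically onto
$E_1=\bigcap_i\operatorname{im}A_1^i$, conjugating $A_0$ to $A_1$. (This is the
usual argument for a shift equivalence.) Since $A_j$ is nilpotent modulo $E_j$,
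we get $L(A_0)=L(A_1)$.

If $b_2(X)=0$, then Theorem~\ref{thm:h}(i) applied to $U$ gives
$h_p(Y_1)\le h_p(Y_0)$. If the $Y_j$ are integral homology spheres, then the
intersection form of $U$ is unimodular. By Elkies' theorem \cite{Elkies}, a
negative definite unimodular lattice of rank $b$ has a characteristic vector of
square at least $-b$. Using a corresponding $\spc$ structure on $U$ we obtain
the same inequality. In both cases $V$ gives the reverse inequality.
\end{proof}

\end{document}
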